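# Metrisable oscillators, Abel equations and superintegrable two-dimensional metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

We study cubic oscillators whose solutions are the geodesics of a two-dimensional metric. Giné and Sinelshchikov classified these oscillators under one of the three conditions for linearisability by nonlocal transformations, and found integrable conformal metrics under the other two. We complete the classification, in both signatures and without an ansatz, and express the remaining metrics in elementary functions. We prove that each of them has a cubic first integral and is superintegrable. In the Riemannian case we determine all Killing tensors. It follows that the rational integrals found earlier are quotients of polynomial ones. We also obtain explicit metrics with integrals of degrees $3$ and $N$, for every $N\ge4$, and no linear or additional quadratic integral. Finally, for every $n\ge4$ we construct a metric that is superintegrable by rational integrals, has no nontrivial Killing tensor of any degree, and whose simplest nontrivial rational integral has degree exactly $n$.

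## 1. Introduction

Finding surfaces whose geodesic flows have first integrals that are polynomial or rational in momenta is a classical problem with many open questions [2]. Kozlov [3] proved that rational integrals exist locally for any degrees of the numerator and denominator. Explicit rational and transcendental integrals are given in [5–7]. It is harder to decide whether such an integral reduces to simpler ones, and some published examples are quotients of Killing tensors [1, 4]. To exclude this one has to control Killing tensors of all degrees.

Giné and Sinelshchikov [1] proposed to construct integrable metrics from the oscillators
$$y_{xx}+k(y)y_x^3+h(y)y_x^2+f(y)y_x+g(y)=0,\qquad g\ne0, \tag{1.1}$$
that can be linearised by nonlocal transformations. There are three linearisability conditions, expressed through
$$A=27kg^2-9hfg+2f^3+9gf_y-9fg_y,\qquad B=3gh-f^2+3g_y .$$
The condition $A=0$ is treated completely in [1] and leads to superintegrable metrics. For the two conditions with $A\ne0$ the general problem is left open there. A conformal ansatz gives integrable metrics, defined through nonlinear second-order equations, with one additional integral that is transcendental or rational of arbitrary degree. Later, Demina and Nechitailo [8] described the metrics without linear integrals that correspond to autonomous Liénard equations. They also obtained rational and transcendental integrals from the Chiellini condition.

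Here we solve the metrisability problem for all linearisable oscillators with $A\neq0$. Unless the curvature is constant, the metric is unique up to a factor and its projective Lie algebra is one-dimensional (Theorem 4.2). It is given by elementary functions (Proposition 4.2). All these metrics, including those of [1, Theorems 5.2 and 5.3], have a cubic integral and are superintegrable (Theorem 5.1).

We then find all Killing tensors in the Riemannian case (Theorem 5.2). The metrics with rational integrals from [1] turn out to be polynomially superintegrable. Unlike the families of [9], they have no Killing vector. Like the Post–Winternitz system [10], whose integrals have degrees 3 and 4, they are nonseparable, but the second degree is arbitrary.

Our method also applies beyond the linear equation. It gives superintegrable metrics with generalized Darboux integrals having any number $N\geq3$ of factors (Theorem 6.1). It also gives rational integrals of any degree $n\ge4$ that cannot be reduced to polynomial or lower-degree ones (Theorem 6.2).

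Several ingredients are known. The reduction of the geodesics of a metric with a homothety to a first-order equation belongs to the classical theory of spiral surfaces [13]. Studying the action of a symmetry on the solutions of the Liouville system is the method of [12], and Theorem 4.1 recasts that approach and overlaps with [8]. Darboux integrals of Abel equations built from particular solutions were studied in [16]. Our main step is to turn both metrisability and integrability into linear relations between solutions of one Abel equation, and to control these relations by residues.

Section 2 contains definitions and the results that we quote. In Section 3 we describe nonlocal equivalence classes and the linear relations. Section 4 deals with metrisability, Section 5 with polynomial integrals, and Section 6 with generalized Darboux and rational integrals. The last section is a summary.

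## 2. Projective equation and first integrals of the geodesic flow

All considerations are local, near points of an open dense set. We write first integrals in terms of velocities, which are marked by dots, and regard a metric $\mathfrak g$ as a quadratic form in them. The metric is *superintegrable* if it has three functionally independent integrals, including $\mathfrak g$.

A homogeneous polynomial $K$ in the velocities is a *relative Killing tensor* if $\dot K=LK$ along geodesics for a linear form $L$, called the cofactor. It is a *Killing tensor* if $L=0$. A *rational integral* of an analytic metric is an integral that is a quotient of two coprime homogeneous polynomials with analytic coefficients. Its *degree* is the larger of their degrees. An integral is *trivial* if it is a constant multiple of a power of $\mathfrak g$. Products of powers of relative Killing tensors are generalized Darboux functions in the sense of [1].

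Consider a projective equation $x_{ss}=\Theta(x,s,\zeta)$, where $\Theta$ is cubic in $\zeta=x_s$. For $q=\psi_1\zeta^2+2\psi_2\zeta+\psi_3$, the Liouville system can be written as follows (cf. [8]):
$$q_s+\zeta q_x+\Theta q_\zeta=\tfrac23\Theta_\zeta\, q. \tag{2.1}$$
We denote its solution space by $\mathcal S$ and use the following known facts.

**Proposition 2.1.**

1. *The metrics with the given projective equation are $\Delta^{-2}(\psi_1dx^2+2\psi_2dx\,ds+\psi_3ds^2)$, where $q\in\mathcal S$ and $\Delta=\psi_1\psi_3-\psi_2^2\ne0$* [11].
2. *The space $\mathcal S$ and the spaces of Killing tensors of a fixed degree are finite-dimensional. Their elements are analytic when the equation, respectively the metric, is analytic* [11, 14].
3. *The relative Killing tensors of degree $d$ with a fixed cofactor form a space of dimension at most $(d+1)(d+2)/2$* [4, Theorem 1].

The quotient of two solutions of (2.1) is a first integral. Conversely, if $q$ corresponds to $\mathfrak g$ and $F$ is a quadratic Killing tensor, then $qF/\mathfrak g\in\mathcal S$.

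## 3. Nonlocal equivalence classes and relations between solutions

The nonlocal transformations used in [1] are
$$\tilde y=Y(y),\qquad d\tilde x=G_1(y)\,dy+G_2(y)\,dx,\qquad Y_yG_2\ne0. \tag{3.1}$$
We also allow $G_1=0$. Given an Abel equation
$$\eta_t=\Phi(t,\eta)=\eta^3+P(t)\eta+Q(t) \tag{3.2}$$
and a function $\sigma(t)\ne0$, let $E_\sigma$ be the oscillator obtained by substituting $\eta=X_t/\sigma$ into (3.2).

**Proposition 3.1.** *In the variables $X=x+\int f/(3g)\,dy$, $s=\int dy/g$ and $\zeta=X_s$, equation (1.1) becomes*
$$\zeta_s=\zeta^3+\tfrac13B\zeta+\tfrac1{27}A. \tag{3.3}$$
*After this change of variables, the oscillators equivalent to $E_1$ under (3.1) are exactly the $E_\sigma$, with*
$$ds=\sigma^2dt,\qquad \zeta=\frac\eta\sigma,\qquad A=\frac{27Q}{\sigma^3},\qquad B=\frac3{\sigma^2}\Big(P-\frac{\sigma_t}\sigma\Big). \tag{3.4}$$

*Proof.* The function $z=x_y$ satisfies $z_y=gz^3+fz^2+hz+k$. Substituting $\zeta=gz+f/3$ gives (3.3). Transformations (3.1) act on this equation by arbitrary changes of $y$ and arbitrary $y$-dependent affine changes of $z$. Put $\zeta=\eta/\sigma+\chi(t)$ and $s=s(t)$ in (3.3) and compare with (3.2). The cubic and quadratic terms give $s_t=\sigma^2$ and $\chi=0$. The other two terms give $A$ and $B$. ∎

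For the linear equation $y_{xx}+\beta y_x+\alpha y=0$ with $\alpha\beta\ne0$, the coefficients
$$P=\alpha-\beta^2/3,\qquad Q=\beta(2\beta^2-9\alpha)/27$$
are constant. The roots $e_1,e_2,e_3$ of $\Phi$ are $\beta/3$ and $-\beta/6\pm\frac12\sqrt{\beta^2-4\alpha}$, in some order. Every constant pair with $Q\ne0$ occurs, since we can take $\beta/3$ to be a simple real root. Hence the linearisable oscillators with $A\ne0$ are the $E_\sigma$ with constant $P$ and constant $Q\neq0$. We call this the *linearisable case*.

Put $\delta_1=e_2-e_3$, $\delta_2=e_3-e_1$, $\delta_3=e_1-e_2$. We call $\Phi$ *resonant* if its roots are distinct and have rational ratios. They can then be numbered so that
$$e_1:e_2:e_3=a:b:-(a+b),\qquad 0<a<b,\quad \gcd(a,b)=1.$$
The coprime integers proportional to the $\delta_j$ are
$$(n_1,n_2,n_3)=\frac{(a+2b,\,-2a-b,\,a-b)}{\gcd(3,b-a)}.$$
Since $-n_2>-n_3\ge1$, we have $n_1\ge3$.

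In the rest of this section $P$ and $Q$ are analytic. Let $\mathbb K$ be the field of meromorphic functions on a small disc in $t$, which we shrink when necessary. Put
$$D=\partial_t+\Phi\,\partial_\eta,\qquad \mathcal F=\{N\in\mathbb K(\eta):DN=0\}.$$
By a *solution* we mean a complex-valued solution of (3.2). For any solution $\xi$,
$$D\log(\eta-\xi)=\eta^2+\xi\eta+\xi^2+P. \tag{3.5}$$

**Lemma 3.1.** *Either $\mathcal F=\mathbb C$, or $\mathcal F=\mathbb C(R)$ for a nonconstant $R$. In the linearisable case the latter occurs if and only if $\Phi$ is resonant, and one can take*
$$R=e^{\lambda t}\prod_{j=1}^3(\eta-e_j)^{n_j},\qquad \lambda=-\sum n_je_j^2\ne0. \tag{3.6}$$

The second assertion is close to a theorem of Rosenlicht [15]. We give a direct proof.

*Proof.* Write a nonzero $N\in\mathcal F$ as $(t-t_0)^lN_0$, where $N_0(t_0,\cdot)$ is a nonzero rational function. The equation $DN=0$ forces $l=0$. Thus restriction to $t=t_0$ embeds $\mathcal F$ in $\mathbb C(\eta)$, and the first assertion follows from Lüroth's theorem.

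Suppose that $\mathcal F=\mathbb C(R)$ in the linearisable case. Since $\partial_t$ commutes with $D$, we have $R_t=-\Phi R_\eta=\Psi(R)$ for a rational $\Psi\ne0$. On the projective $\eta$-line, the pole divisor of $R_t$ is at most twice that of $R$. Hence $\Psi$ is a polynomial of degree at most two. After a Möbius change of $R$, either $\Psi=1$ or $\Psi=\lambda R$.

The first possibility gives $R_\eta=-1/\Phi$. This is impossible, because $\Phi$ has a simple root. The second gives $R_\eta/R=-\lambda/\Phi$. Then all roots are simple, and the residues, which are proportional to the $\delta_j$, are integers. So $\Phi$ is resonant and $R$ is a constant multiple of an integer power of (3.6). Conversely, for resonant $\Phi$ the function (3.6) belongs to $\mathcal F$ by (3.5), so this power is $\pm1$. ∎

Suppose that $R$ has degree $n$ in $\eta$ and that $R(t,\infty)$ is nonconstant. For $c\in\mathbb{CP}^1$, the roots of $R=c$ are solutions $\xi$, whose multiplicities $r_\xi$ add up to $n$. We call this set the *fibre* over $c$.

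For (3.6) we have $n=n_1$, and every fibre over $c\ne0,\infty$ consists of $n$ distinct nonconstant solutions. They are the roots of
$$e^{\lambda t}(\eta-e_1)^n-c(\eta-e_2)^{-n_2}(\eta-e_3)^{-n_3}.$$
Since $\sum n_je_j=0$, their sum is $ne_1\ne0$.

**Lemma 3.2.** *Let $m_\xi$ be complex numbers indexed by solutions, only finitely many of them nonzero, and put $m=\sum m_\xi$. Suppose that*
$$\eta\sum m_\xi\,\xi+DS=0\qquad\text{for some } S\in\mathbb K(\eta). \tag{3.7}$$

1. *If $\mathcal F=\mathbb C(R)$ and $R(t,\infty)$ is nonconstant, there are numbers $\nu_c$, $c\in\mathbb{CP}^1$, only finitely many of them nonzero, such that*
$$\sum_c\nu_c=\frac{2m}3,\qquad m_\xi=r_\xi\nu_c-(r_\xi-1)\frac m3\quad\text{for all }\xi\text{ in the fibre over }c. \tag{3.8}$$
2. *In the linearisable case, if $m_\xi\ne0$ for a nonconstant $\xi$, then $\Phi$ is resonant and all $n\ge3$ members of the fibre of $\xi$ have the same coefficient.*

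*Proof.* Let $M\in\mathbb K(\eta)$ be an integrating factor, that is, $M\neq0$ and $DM=-\Phi_\eta M$. Put
$$G=S+\sum m_\xi\log(\eta-\xi)+\frac m3\log M .$$
By (3.5) and (3.7), $DG$ does not depend on $\eta$. Differentiating in $\eta$ gives $DG_\eta=-\Phi_\eta G_\eta$, so $G_\eta/M\in\mathcal F$.

For part 1 take $M=R_\eta$. At a fixed generic $t$ we have $G_\eta\,d\eta=\Psi(R)\,dR$ with a rational $\Psi$. Comparing residues at $\xi$ gives
$$m_\xi+\frac m3\operatorname{ord}_\xi R_\eta=r_\xi\operatorname{res}_c\Psi(R)\,dR .$$
The order equals $r_\xi-1$ for finite $c$ and $-r_\xi-1$ for $c=\infty$. Define $\nu_c$ as the residue on the right, increased by $2m/3$ when $c=\infty$. The residue theorem gives (3.8).

For resonant $\Phi$, part 2 follows from part 1. Otherwise take $M=1/\Phi$. By Lemma 3.1, $G_\eta=\mathrm{const}/\Phi$, which has no pole at a nonconstant solution. ∎

## 4. Metrisable oscillators and their metrics

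We call two solutions $\eta_1\ne\eta_2$ an *admissible pair* if they are real or complex conjugate and $\eta_1+\eta_2\ne0$.

**Theorem 4.1.** *For every admissible pair, the oscillator $E_\sigma$ with $\sigma=\eta_1+\eta_2$ is the projective equation of the metric*
$$\mathfrak g=\exp\Big(3X-\int(\sigma^2+2\eta_1\eta_2)\,dt\Big)(dX-\sigma\eta_1dt)(dX-\sigma\eta_2dt). \tag{4.1}$$
*Conversely, let $Q\ne0$. If $E_\sigma$ is metrisable, then*
$$\eta_1+\eta_2=\kappa\sigma \tag{4.2}$$
*for two solutions, possibly equal, and a constant $\kappa\in\mathbb C\setminus\{0\}$. If $\partial_X$ is a homothety of the metric, then the metric is (4.1), up to a constant factor and a rescaling of $X$.*

*Proof.* We use the form (3.3). The operator $\partial_X$ acts on $\mathcal S\otimes\mathbb C$, and it has an eigenvector $q$ if $\mathcal S\ne0$. The highest power of $\zeta$ in (2.1) shows that $q$ has degree exactly two. Thus
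$$q=e^{-\kappa X}\mu(s)(\zeta-\zeta_1(s))(\zeta-\zeta_2(s)).$$
Divide (2.1) by $q$. The poles in $\zeta$ cancel if and only if $\zeta_1$ and $\zeta_2$ solve (3.3). By (3.5), the remaining conditions are
$$\zeta_1+\zeta_2=\kappa,\qquad \mu_s/\mu=-\zeta_1^2-\zeta_2^2-\tfrac49B. \tag{4.3}$$
The first is (4.2). If $\kappa=0$, adding the equations for $\zeta_1$ and $\zeta_2$ gives $A=0$.

The field $\partial_X$ is a homothety exactly when the metric comes from a real eigenvector with $\zeta_1\ne\zeta_2$. In that case $\Delta=-\frac14e^{-2\kappa X}\mu^2(\zeta_1-\zeta_2)^2$, and
$$\frac d{ds}\log\big(\mu^{-3}(\zeta_1-\zeta_2)^{-4}\big)=-\kappa^2-2\zeta_1\zeta_2 .$$
Rescale $X$ so that $\kappa=1$. Proposition 2.1 and (3.4) now give (4.1). Every admissible pair gives such an eigenvector through (4.3). ∎

The metric (4.1) is Riemannian for a conjugate pair and Lorentzian for a real pair. Next we describe its integrals. On the tangent bundle, $\eta$ stands for $\dot X/(\sigma\dot t)$.

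**Proposition 4.1.** *For every solution $\xi$, the function*
$$K_\xi=\exp\Big(2X-\int(\xi^2+2\eta_1\eta_2)\,dt\Big)(\dot X-\sigma\xi\dot t)$$
*is a relative Killing vector of (4.1) with cofactor $\xi\dot X/\sigma$, and $\mathfrak g=e^{-X}K_{\eta_1}K_{\eta_2}$. Consequently,*
$$F=e^{-\kappa X}\prod K_\xi^{d_\xi}\ \text{ is an integral if and only if }\ \sum d_\xi\,\xi=\kappa(\eta_1+\eta_2). \tag{4.4}$$
*For analytic $P,Q$, every complex rational integral that is an eigenfunction of $\partial_X$ is a constant multiple of such an $F$, with $d_\xi\in\mathbb Z$.*

*Proof.* Along a geodesic, $X_t=\sigma\eta$ and $\mathfrak g$ is constant. Differentiating $\log\mathfrak g$ with the help of (3.5) gives
$$\frac d{dt}\log(\sigma\dot t)=-\eta^2-2\sigma\eta+2\eta_1\eta_2-P. \tag{4.5}$$
Together with (3.5) this yields $\frac d{dt}\log K_\xi=\xi\eta$, which gives the cofactor and (4.4).

A rational eigenfunction factorises as $e^{\lambda X}\mu(t)\,\dot t^{\,d_0}\prod(\dot X-\sigma\xi\dot t)^{d_\xi}$ with distinct functions $\xi(t)$. If it is an integral, its logarithmic derivative along geodesics vanishes. The poles in $\eta$ show that each $\xi$ is a solution, and the coefficient of $\eta^2$ gives $d_0=0$. So the function equals $\tilde\mu(t)e^{-\kappa X}\prod K_\xi^{d_\xi}$. The remaining equation is
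$$\tilde\mu_t/\tilde\mu+\eta\Big(\sum d_\xi\xi-\kappa\sigma\Big)=0,$$
and hence $\tilde\mu$ is constant. ∎

Given (4.4), we shall always put $m_\xi=d_\xi-\kappa$ for $\xi=\eta_1,\eta_2$, and $m_\xi=d_\xi$ otherwise. Then
$$F=\mathfrak g^\kappa\prod K_\xi^{m_\xi},\qquad \sum m_\xi\,\xi=0, \tag{4.6}$$
so (3.7) holds with $S=0$.

We turn to the linearisable case. If $A$ is a nonzero constant, then $\sigma$ is constant and $E_\sigma$ is point equivalent to a linear equation. Its metrics have constant curvature by Beltrami's theorem. The next theorem covers all other oscillators, with no assumption on the metric.

**Theorem 4.2.** *Let (1.1) be linearisable by (3.1), with $AA_y\ne0$. The following statements are equivalent.*

1. *Equation (1.1) is metrisable.*
2. *After a rescaling of $X$, we have $\sigma=\eta_1+\eta_2$ for an admissible pair.*
3. *For some real constant $\kappa\ne0$, the function $\omega=(27\kappa^3+9\kappa B+2A)/(81\kappa)$ satisfies*
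$$g\omega_y=\omega\big(\kappa^2-2\omega+\tfrac23B\big)+\tfrac1{27}\kappa A,\qquad 4\omega\ne\kappa^2 .$$

*When they hold, the metric is a constant multiple of (4.1). It has no Killing vector and no nontrivial quadratic integral, and its projective Lie algebra is one-dimensional.*

*Proof.* The two equations in 3 are those for the sum $\kappa$ and the product $\omega$ of two solutions of (3.3). If the roots of $\zeta^2-\kappa\zeta+\omega$ are distinct, these equations conversely imply that both roots solve (3.3). So 2 and 3 are equivalent, and they imply 1 by Theorem 4.1.

Assume 1. There is an eigenvector $q$ with (4.2). Hence $\sigma$ is analytic. Since $\sigma$ is nonconstant, we may assume that $\eta_1$ is nonconstant. We claim that $\dim\mathcal S=1$.

Suppose first that $\partial_X$ has a Jordan block, and choose $q$ so that $\partial_X\tilde q=-\kappa\tilde q+q$. Then $\tilde q/q=X+S(t,\eta)$ is a first integral, so
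$$\sigma\eta+DS=0,\qquad S\in\mathbb K(\eta). \tag{4.7}$$
By (4.2), this is a relation (3.7) in which $\eta_1$ and at most one other solution occur. This contradicts Lemma 3.2(2).

Suppose next that there is a second, independent eigenvector. By (4.3) it corresponds to a different pair $\eta_3,\eta_4$, with a constant $\kappa'\neq0$. Then
$$\kappa'(\eta_1+\eta_2)-\kappa(\eta_3+\eta_4)=0 .$$
The total coefficient of $\eta_1$ is nonzero. Indeed, otherwise $\eta_1$ occurs in both pairs. If it occurs equally often in them, then $\kappa=\kappa'$ and the pairs coincide. If not, the one remaining solution is zero, which is impossible for $Q\ne0$.

By Lemma 3.2(2), $\Phi$ is resonant and the whole fibre of $\eta_1$ occurs with one coefficient. The sum of this fibre is $ne_1\ne0$, so a further solution must occur. Therefore $n=3$, the four solutions are distinct and $\kappa'=-\kappa$. The fourth solution is then the constant $-3e_1$. But $n=3$ means $(a,b)=(1,4)$, and $-3e_1$ is not a root of $\Phi$. This proves the claim.

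Thus the metric is unique up to a factor, and $\partial_X$ is a homothety. Theorem 4.1 gives 2 and (4.1). Since $\dim\mathcal S=1$, every quadratic Killing tensor is a multiple of $\mathfrak g$. This also excludes Killing vectors, whose squares are degenerate. By uniqueness of the metric, every projective vector field is a homothety. Two independent homotheties would have a linear combination that is a Killing vector. ∎

The metrics of Theorem 4.2 can be written without solving (3.2).

**Proposition 4.2.** *Up to constant factors and changes of coordinates, the metrics of Theorem 4.2 are*
$$\mathfrak g=\varrho\;d(\varrho U)\,d(\varrho V),\qquad V'''+PV'+QV=0,\qquad U=c\,(VV''-V'^2)\ne0, \tag{4.8}$$
*where $V=V(r)$ and $c$ is a constant. In the Lorentzian case $r,U,V$ are real. In the Riemannian case $r=i\varphi$ and $U=\bar V$. If the $e_j$ are distinct, the Riemannian metrics are*
$$\mathfrak g=\varrho\,|d(\varrho V)|^2,\qquad V=\sum_{j=1}^3\delta_je^{i\theta_j},\qquad \theta_j=e_j\varphi+\gamma_j, \tag{4.9}$$
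*where the constants satisfy $\gamma_l=\bar\gamma_j$ whenever $e_l=\bar e_j$.*

*Proof.* We may assume that $\eta_2$ is nonconstant. Put
$$dr=(\eta_1-\eta_2)\,dt,\qquad U=e^{-\int\eta_1dr},\qquad V=e^{\int\eta_2dr},\qquad \varrho=e^{X-2\int\eta_1\eta_2dt}.$$
The three factors in (4.1) are $\varrho^3UV$, $d\log(\varrho U)$ and $d\log(\varrho V)$. This gives the form of $\mathfrak g$.

The equations $(\eta_1-\eta_2)\eta_j'=\Phi(\eta_j)$, $j=1,2$, are equivalent to
$$\eta_2''=-(\eta_1+2\eta_2)\eta_2',\qquad \eta_2''+3\eta_2\eta_2'+\Phi(\eta_2)=0,$$
as one sees by differentiating the equation with $j=2$. The first of these says that $U$ is proportional to $V^2\eta_2'=VV''-V'^2$. The second is the linear equation for $V$. All steps are reversible. The resulting $\sigma$ is nonconstant, because $\Phi(\sigma-\eta)\equiv-\Phi(\eta)$ would force $Q=0$.

In the Riemannian case both $\eta_j$ are nonconstant, so $U$ is not a single exponential. For distinct roots, $V$ therefore contains all three exponentials and has the form (4.9) with complex $\gamma_j$. Then $VV''-V'^2$ is proportional to $\sum\delta_je^{-i\theta_j}$. Multiply $V$ by a constant so that $\gamma_j$ is real for one real root $e_j$. The last sum is now proportional to $\bar V$ exactly under the stated conditions, taken modulo $2\pi$. ∎

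## 5. Superintegrable metrics with a cubic first integral

The following observation is a form of Jacobi's last multiplier principle.

**Proposition 5.1.** *Let $T(t,\eta)$ be a nonconstant first integral of (3.2), and let $M$ be an integrating factor, for instance $M=T_\eta$. Then $\mathfrak g$, $T$ and*
$$C_M=\exp\Big(6X+\int(2P-6\eta_1\eta_2)\,dt\Big)\frac{(\sigma\dot t)^3}{M(t,\eta)} \tag{5.1}$$
*are functionally independent integrals of the metric (4.1).*

*Proof.* By (4.5) and $D\log M=-3\eta^2-P$, the logarithmic derivative of $C_M$ vanishes. Use the coordinates $(X,t,\eta,\dot t)$. The function $T$ depends only on $(t,\eta)$. The quotient $C_M^2/\mathfrak g^3$ is $e^{3X}$ times a function of $(t,\eta)$. Finally, $\mathfrak g$ depends on $\dot t$. Hence the three integrals are independent. ∎

In the linearisable case we write $K_j=K_{e_j}$, using the primitives $e_j^2t$ and one fixed primitive of $\eta_1\eta_2$.

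**Theorem 5.1.** *Every metric of Theorem 4.2 is superintegrable. Two additional independent integrals are the cubic Killing tensor*
$$C=K_1K_2K_3=e^{6X+2Pt-6\int\eta_1\eta_2dt}\big(\dot X^3+P\sigma^2\dot X\dot t^2+Q\sigma^3\dot t^3\big) \tag{5.2}$$
*and the function $T=t-\int d\eta/\Phi(\eta)$.*

*Proof.* Apply Proposition 5.1 with $M=1/\Phi$. ∎

**Example 1.** The metrics of [1, Theorems 5.2 and 5.3] are $e^{2(x-\int g\,dy)}(dx^2+dy^2)$, where $g$ satisfies a linearisability condition with $A\ne0$. Here
$$A=18g^2+2-9g_y,\qquad B=3g_y+3g^2-1,\qquad \kappa=\tfrac23,\qquad \omega=g^2+\tfrac19 .$$
By (3.4), $\hat P=P/\sigma^2$ equals $(B-gA_y/A)/3$. Before the rescaling of $X$, formula (5.2) reads
$$C=e^{6\kappa X+\int(2\hat P-6\omega)ds}\big(\dot X^3+\hat P\dot X\dot s^2+\tfrac1{27}A\dot s^3\big).$$
In the momenta $p_1,p_2$ conjugate to $x,y$, this is a constant multiple of
$$\frac{e^{2(\int g\,dy-x)}}{gA^{2/3}}\Big[(3gp_1+p_2)^3+3\Big(B-\frac{gA_y}A\Big)(3gp_1+p_2)p_2^2+Ap_2^3\Big].$$
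It is independent of the Hamiltonian and of the integral found in [1].

We now find all polynomial integrals. The hypothesis of the next theorem holds for every Riemannian metric of Theorem 4.2.

**Theorem 5.2.** *In the linearisable case, let $\eta_1$ and $\eta_2$ both be nonconstant.*

1. *If $\Phi$ is not resonant, every Killing tensor of (4.1) is a polynomial in $\mathfrak g$ and $C$.*
2. *If $\Phi$ is resonant, then*
$$F_1=K_1^{a+b}K_3^a,\qquad F_2=K_2^{a+b}K_3^b$$
*are Killing tensors with $F_1F_2=C^{a+b}$, and $\mathfrak g,C,F_1$ are functionally independent. The Killing tensors are exactly those elements of $\mathbb R[\mathfrak g^{\pm1},C,F_1,F_2]$ that are homogeneous polynomials in the velocities.*
3. *If, moreover, $\eta_1$ and $\eta_2$ lie in different fibres, the least degree of a Killing tensor that is not a polynomial in $\mathfrak g$ and $C$ is $2a+b$.*

*Proof.* A Jordan block of $\partial_X$ on the Killing tensors of some degree would give (4.7), which we have excluded. So it suffices to consider eigenvectors. They have the form (4.6), with all $d_\xi\ge0$. In particular, the exponents $m_j$ of the $K_j$ are nonnegative integers.

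Suppose that $\Phi$ is not resonant. By Lemma 3.2(2), $m_\xi=0$ for every nonconstant $\xi$. Hence $\kappa=d_{\eta_1}$ is a nonnegative integer, and $\sum m_je_j=0$. For distinct roots, a relation that is not a multiple of $e_1+e_2+e_3=0$ would make $\Phi$ resonant. For a double root $e_1=e_2$, the only relations are the multiples of $2e_1+e_3=0$. In both cases $F$ is a monomial in $\mathfrak g$ and $C$. This proves 1.

Suppose that $\Phi$ is resonant. The integer solutions of $am_1+bm_2=(a+b)m_3$ are given by $m_1-m_3=jb$ and $m_2-m_3=-ja$, with $j\in\mathbb Z$. So the monomials in $K_1,K_2,K_3$ with zero cofactor are $C^{m_2}F_1^j$ for $j\ge0$ and $C^{m_1}F_2^{-j}$ for $j\le0$. Furthermore, $R=\prod K_j^{n_j}$, and $F_1^3/C^{2a+b}$ equals $R$ or $R^3$. Independence follows from Proposition 5.1.

For $c\ne0,\infty$ put $\Pi_c=K_1^n-cK_2^{-n_2}K_3^{-n_3}$. It has the same zeros and the same cofactor as the product of the $K_\xi$ over the fibre of $c$, so the two differ by a constant factor. By Lemma 3.2, $m_\xi=\nu_c$ on this fibre. Since $n\ge3$, the fibre has a member other than $\eta_1,\eta_2$. Hence $\nu_c$ is a nonnegative integer, and $\kappa=d_{\eta_1}-m_{\eta_1}$ is an integer. Up to a constant factor,
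$$F=\mathfrak g^\kappa K_1^{m_1}K_2^{m_2}K_3^{m_3}\prod_{c\ne0,\infty}\Pi_c^{\nu_c},\qquad am_1+bm_2+an\sum_{c\ne0,\infty}\nu_c=(a+b)m_3. \tag{5.3}$$
Expanding the product gives $\mathfrak g^\kappa$ times a sum of monomials with zero cofactor. This proves 2.

For 3, suppose that $\deg F<2a+b=\deg F_1$. If $\kappa\ge0$, the expansion contains neither $F_1$ nor $F_2$, as required. If $\kappa<0$, then $\nu_c\ge1$ for each of the two fibres containing $\eta_1$ and $\eta_2$. We have $2n\ge2(a+2b)/3>a+b$, so (5.3) gives $m_3\ge a+1$. Counting $K_3$ and the other members of these two fibres, we obtain
$$\deg F\ge m_3+2(n-1)\ge 2a+b,$$
a contradiction. ∎

**Corollary 5.1.** *The rational integrals of [1, Theorem 5.3] are quotients of Killing tensors.*

*Proof.* They are lifts of autonomous rational integrals of the oscillator, so they belong to $\mathbb C(R)$. Both $C^n$ and $C^nR$ are Killing tensors of degree $3n$. ∎

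**Example 2.** Consider (4.9) with real $e_j$, and multiply $V$ by a phase so that $\sum\gamma_j=0$. Put
$$z=\varrho V,\qquad p=\varrho\dot z,\qquad L_j=\operatorname{Re}(e^{i\theta_j/2}p).$$
In these coordinates the integrals can be checked directly. Let $V_1=\sum e_j\delta_je^{i\theta_j}$, and work where $J=\varrho^2\operatorname{Re}(\bar VV_1)\neq0$. The geodesic equations of $\varrho|dz|^2$ give
$$2J\dot p=|p|^2V_1,\qquad J\dot\varphi=\operatorname{Im}(\bar Vp).$$
The number
$$e^{i\theta_1/2}(V_1-e_1V)=\delta_2\delta_3e^{i\theta_1/2}(e^{i\theta_3}-e^{i\theta_2})$$
is purely imaginary, and the same holds for the other two indices. Therefore
$$2J\dot L_j=e_j\operatorname{Re}(\bar Vp)\,L_j ,$$
and $\prod L_j^{m_j}$ is an integral whenever $\sum m_je_j=0$.

For $N\ge4$ take $(e_1,e_2,e_3)=(1,N-2,1-N)$, so that
$$V=(2N-3)e^{i\theta_1}-Ne^{i\theta_2}-(N-3)e^{i\theta_3}.$$
The metric $\varrho|d(\varrho V)|^2$ has the independent integrals $L_1L_2L_3$ and $L_1^{N-1}L_3$, of degrees $3$ and $N$. It has no linear or nontrivial quadratic integral.

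The function $\prod L_j^{n_j}$ belongs to $\mathcal F$ and has degree $n$, so it generates $\mathcal F$. On the two null directions it equals $\exp(\pm\frac i2\sum n_j\gamma_j)$. By Theorem 5.2(3), the degree $N$ cannot be lowered if $\sum n_j\gamma_j\notin2\pi\mathbb Z$.

## 6. Generalized Darboux integrals and irreducible rational integrals

The autonomous integrals of linearisable oscillators involve three relative Killing vectors. Other equivalence classes give any larger number of them.

**Theorem 6.1.** *Let $N\ge3$, and let $m_1,\dots,m_N$ be nonzero real numbers with zero sum. For distinct functions $\xi_j(t)$, equation (3.2) has a first integral*
$$T=\mu(t)\prod_{j=1}^N(\eta-\xi_j)^{m_j} \tag{6.1}$$
*if and only if the $\xi_j$ are solutions and $\sum m_j\xi_j=0$. Such equations exist for all these exponents. Each of their metrics (4.1) is superintegrable, with the integral $T$ and an integral that is a quotient of forms of degrees $N$ and $N-3$.*

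*Proof.* Put $\tau_l=\sum m_j\xi_j^l$. The poles of $D\log T$ cancel if and only if the $\xi_j$ are solutions. In that case (3.5) gives
$$D\log T=\mu_t/\mu+\tau_1\eta+\tau_2.$$
This proves the criterion, with $\mu_t=-\tau_2\mu$. The integrating factor $M=\sum m_j/(\eta-\xi_j)$ is $O(\eta^{-3})$ at infinity. So (5.1) is a quotient of the stated type, and Proposition 5.1 applies.

For existence, choose distinct real initial values with $\tau_1=0$ and $\tau_2\ne0$. This is possible because a nondegenerate quadratic form in $N\ge3$ variables does not vanish on a hyperplane. A common translation by $u$ preserves $\tau_1$ and $\tau_2$ and adds $3u\tau_2$ to $\tau_3$. We may therefore assume that $\tau_3=0$. Now solve
$$\xi_{j,t}=\xi_j^3-\tau_5/\tau_2,\qquad j=1,\dots,N. \tag{6.2}$$
Along this system $\tau_{3,t}=0$ and $\tau_{1,t}=\tau_3$, so $\tau_1\equiv0$. Take $P=0$ and $Q=-\tau_5/\tau_2$. ∎

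In contrast to Corollary 5.1, this construction gives rational integrals that cannot be reduced.

**Theorem 6.2.** *For every $n\ge4$ there is a real-analytic Riemannian metric (4.1) with the following properties on every connected open subset of its domain.*

1. *It is superintegrable by rational integrals, one of which has degree $n$.*
2. *All its Killing tensors are trivial.*
3. *All its rational integrals of degree less than $n$ are trivial.*

*Proof.* **Construction.** Choose a real rational function $R_0$ of degree $n$ with $2n-2$ simple critical points, at least one of them real, and distinct critical values. After real Möbius transformations, $\eta=\infty$ is a critical point and $0,\infty$ are not critical values. Then $R_0$ has the form (6.1) with $N=2n$ and $m_j=\pm1$. The simple critical point at infinity means that $\tau_1=0$ and $\tau_2\ne0$.

Make $\tau_3=0$ by a real translation, and solve (6.2) for small $t$. The system respects complex conjugation. We obtain a real equation (3.2) with a real rational integral $R$, where $R(0,\cdot)=R_0$ and $R(t,\infty)=\mu(t)$ is nonconstant. The flow of (3.2) preserves $R$, so the $2n-3$ finite critical points keep their values. Each of the corresponding *critical fibres* has one double member and $n-2$ simple ones. Every other fibre has $n$ simple members.

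Choose a complex conjugate admissible pair outside the critical fibres. Theorem 6.1 gives property 1. Note that every fibre has at least $n-2$ simple members other than $\eta_1,\eta_2$.

We claim that $\mathcal F=\mathbb C(R)$. Otherwise Lemma 3.1 gives $R=\Psi(R_1)$ with $R_1\in\mathcal F$ and $\deg\Psi\ge2$. Also $\deg R_1\ge2$, since an equation with an integral of degree one is a Riccati equation. Over a critical point of $\Psi$, the function $R_1$ has either two different points or a multiple point. The first case gives two equal critical values of $R$, and the second a non-simple critical point. Both are excluded.

**Eigenfunctions of $\partial_X$.** Let $F$ be a rational integral of the form (4.6). Apply Lemma 3.2(1) and put $l=m/3$. Then $\sum\nu_c=2l$, and in the fibre over $c$
$$d_\xi=\nu_c\ \text{ for simple }\xi\ne\eta_1,\eta_2,\qquad d_\xi=2\nu_c-l\ \text{ for double }\xi. \tag{6.3}$$
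Hence all $\nu_c$, $l$ and $\kappa$ are integers.

If $l\ne0$, we may assume that $l\ge1$, replacing $F$ by $1/F$ if necessary. The positive $\nu_c$ add up to at least $2$. So the numerator of $F$ has degree at least $2(n-2)\ge n$.

If $l=0$, then (3.8) shows that $F$ is a constant multiple of $\mathfrak g^\kappa\prod_{c\ne\infty}(R-c)^{\nu_c}$. Unless all $\nu_c$ vanish, both the numerator and the denominator of the product have degree at least $n$. The factor $\mathfrak g^\kappa$ can cancel against only one of them. Thus every nontrivial eigenfunction has degree at least $n$.

**Killing tensors.** If the eigenfunction $F$ is a polynomial, (6.3) gives $\nu_c\ge0$ for all $c$, and hence $l\ge0$. It also gives $\nu_c\ge l/2$ for the critical fibres. Therefore
$$2l\ge(2n-3)\,l/2 .$$
Since $n\ge4$, we get $l=0$. So all $\nu_c$ vanish and $F$ is trivial.

A Jordan block of $\partial_X$ would give (4.7). In that relation $\eta_1$ has coefficient $1$, while another simple member of its fibre has coefficient $0$. This contradicts (3.8), and property 2 follows.

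**Arbitrary rational integrals.** Let $F=Z_1/Z_2$ be a rational integral of degree less than $n$. Inverting it if necessary, assume that $d=\deg Z_1-\deg Z_2\ge0$. Put $w=e^{3X}$ and $W=C_M^2/\mathfrak g^3\in w\,\mathbb K(\eta)$, with $M$ as in Theorem 6.1.

The integrals $R$, $W$ and $F^2/\mathfrak g^d$ are homogeneous of degree zero. The product $Z$ of their denominators is a relative Killing tensor. Multiply the monomials of degree at most $j$ in these three integrals by $Z^j$. This gives $\binom{j+3}3$ relative Killing tensors of degree $j\deg Z$ with a common cofactor. By Proposition 2.1(3), they are linearly dependent for large $j$. As $R$ and $W$ are independent, $F^2/\mathfrak g^d$ is algebraic over $\mathbb C(R,W)$.

It follows that $F/\dot t^{\,d}$ is algebraic over $\mathbb K(w,\eta)$. Its values at all but finitely many constant $\eta$ are then algebraic over $\mathbb K(w)$. By interpolation, the coefficients of $Z_1,Z_2$ can be taken in a finite extension of $\mathbb K(w)$. After shrinking the disc, the Newton–Puiseux theorem embeds this extension in a field of formal series $\mathbb K((w^{1/v}))$, $v\in\mathbb N$. Derivations extend uniquely to algebraic extensions, so the embedding commutes with $\partial_t$ and $\partial_X=3w\partial_w$. We obtain
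$$F=\sum_{j\ge j_0}w^{j/v}F^{(j)},\qquad F^{(j)}\in\mathbb K(\dot X,\dot t).$$

The Christoffel symbols of (4.1) do not depend on $X$. Hence every term of this series is an integral and an eigenfunction of $\partial_X$. The leading term is the quotient of the leading terms of $Z_1$ and $Z_2$, so its degree is less than $n$. By the result on eigenfunctions, $d$ is even and the leading term is $c\,\mathfrak g^{d/2}$.

The integral
$$F-c\,\mathfrak g^{d/2}=\frac{Z_1-c\,\mathfrak g^{d/2}Z_2}{Z_2}$$
also has degree less than $n$. If it were nonzero, its leading term would again be a multiple of $\mathfrak g^{d/2}$. This is impossible, since that term has higher order in $w$. Hence $F$ is trivial, which proves property 3. ∎

## 7. Conclusion

We have classified the metrisable oscillators that are linearisable by nonlocal transformations and have $A\ne0$. Together with the case $A=0$ from [1], this settles the local metrisability problem for all three linearisability conditions and shows that all the resulting metrics are superintegrable. The metrics of nonconstant curvature with $A\ne0$ are elementary, and their simplest nontrivial polynomial integral is cubic. In the Riemannian case they are polynomially superintegrable exactly when $\sqrt{\beta^2-4\alpha}/\beta$ is a nonzero rational number.

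Other equivalence classes give superintegrable metrics with any number $N\geq3$ of Darboux factors. They also give rationally superintegrable metrics with no nontrivial Killing tensors and any least degree $n\ge4$. All these results are local. Lemma 3.2 relies on an integrating factor that is rational in $\eta$, and it would be interesting to describe the linear relations between solutions of Abel equations that have none.
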